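\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,paralist}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}

\title{Approximate equilibria in Voronoi games\\ on trees and on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Voronoi game $k$ players choose vertices of a graph and every customer goes to the nearest players. Pure Nash equilibria can be missing even on a path. We show that every tree, for every $k$, has a pure strategy profile in which no player can multiply his payoff by more than $6$. If no customer is equidistant from two vertices, the factor is $2$, and this is optimal. On such trees we also show that an exact \emph{free-entry equilibrium} exists for arbitrary opening costs. All these profiles are computable in polynomial time. General graphs behave differently: with only two opening costs, free-entry equilibria cannot be approximated within any constant. On the other hand, every graph has a constant-factor approximate Nash equilibrium once each player owns two facilities.
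\end{abstract}

\section{Introduction}

The Voronoi game on a graph is the discrete form of Hotelling's model of spatial competition. Each of $k$ players places a facility on a vertex, and earns the customers for which this facility is the nearest one. D\"urr and Thang~\cite{DT} showed that the game may have no pure Nash equilibrium, and that it is $\mathcal{NP}$-hard to decide whether it has one.

Equilibria are understood only in special cases: on cycles~\cite{DT,MMPS}, on trees with two or three players~\cite{EL91,EL93}, and on networks with uniformly spread customers and very many players~\cite{FS}. For other densities there are approximate equilibria when the number of players is large, depending on the instance~\cite{Fournier}. On the line, Bhaskar and Pyne~\cite{BP} bound the additive gain of a deviation by a $1/(k+1)$ fraction of the market. This is about one average payoff, so it does not by itself bound the relative gain of a player who earns little. We ask the following questions.
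\begin{itemize}
\item Is there always a profile in which no player can gain more than a constant factor?
\item What is the best factor, and can such a profile be found efficiently?
\item If the number of players is determined by opening costs, is there a profile in which every facility covers its cost and no newcomer could?
\end{itemize}

We answer these questions for trees. The game of~\cite{DT} on a tree always has a $6$-approximate Nash equilibrium, for any number of players, and we allow arbitrary vertex weights and edge lengths. When there are no ties between distinct vertices, the optimal factor is exactly $2$, and the third question has an exact positive answer for all costs. Greenberg and Weber~\cite{GW} obtained the latter for a line with equal costs. Demange~\cite{Demange} has related existence results for coalition structures, under the different assumption of intermediate preferences on a tree.

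Our algorithm makes two passes over the tree. It uses the classical fact that the balls of a tree are totally balanced, and it is inspired by the greedy algorithms for covering problems with this property~\cite{Tamir,HKS}. The new difficulties are that each facility has to keep its customers against all facilities placed later, and that tied customers are shared.

With equal costs, the third question is the \emph{stable menu} problem of Fish, Gonczarowski and Hart~\cite{FGH}, who ask whether a constant ratio between the two thresholds always suffices; see also~\cite{Fish}. We show that the answer is negative on general graphs if costs may differ. With costs $1$ and $\rho$, no factor below $\rho$ is attainable. The construction uses the digraphs of Anbalagan et al.~\cite{AHLNVW}.

Finally, deterring newcomers alone is possible within a constant factor, by the theorem on approximately stable committees of Jiang, Munagala and Wang~\cite{JMW}. We deduce that constant-factor Nash equilibria exist on all graphs when every player owns two facilities. We do not settle the remaining case, which is one facility per player, or equal costs, on a general graph.

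\section{The game}

The game is played on a connected graph $G(V,E)$ with positive edge lengths, which induce a distance $d$. Every vertex $v$ is a \emph{customer} of weight $w(v)\ge 0$, and the total weight is $W>0$. All data are rational. Unit lengths and unit weights give the game of~\cite{DT}.
\begin{itemize}
\item A \emph{profile} $f$ is a finite multiset of vertices, called \emph{facilities}. A vertex is \emph{occupied} if it carries at least one facility.
\item Every customer divides her weight equally among her nearest facilities. The \emph{payoff} $p_i$ of facility $i$ is the weight it receives.
\item The \emph{entry gain} $e_u(f)$ is the payoff that one additional facility on $u$ would receive.
\end{itemize}
With $k$ players, each player owns one facility. A profile is an \emph{$\alpha$-Nash equilibrium} if no player $i$ can obtain more than $\alpha p_i$ by moving his facility.

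In the game with free entry the number of facilities is not fixed, and every vertex has an opening cost $\kappa(u)\in(0,\infty]$. An infinite cost forbids the vertex. A profile is an \emph{$\alpha$-free-entry equilibrium} if, for all $u$, every facility on $u$ has payoff at least $\kappa(u)$ and $e_u(f)\le\alpha\kappa(u)$. For $\alpha=1$ we call it \emph{exact}.

An instance is \emph{generic} if no customer of positive weight is equidistant from two distinct allowed vertices. Facilities on the same vertex still share their customers.

\begin{lemma}\label{lem:basic}
Adding facilities never increases an entry gain. Removing facility $i$ increases every entry gain by at most $p_i$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, only customers having $i$ among their $m$ nearest facilities are affected, and they give $i$ the share $1/m$. If $m=1$, the share of the newcomer increases by at most $1$. If $m\ge2$, it is unchanged or it increases from $1/(m+1)$ to $1/m$.
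\end{proof}

\section{Examples: the cycle and the path}

A single cycle can destroy exact free-entry equilibria, by Condorcet's paradox (compare~\cite{FGH}). Take the cycle $s_0,a_0,s_1,a_1,s_2,a_2$ with $d(s_i,a_i)=1$ and $d(a_i,s_{i+1})=2$, indices modulo $3$. The $a_i$ have weight $1$ and are forbidden. The $s_i$ have weight $0$ and cost $3/2$. If at most one vertex is occupied, a newcomer can gain at least $2$. If two or three are occupied, one of them serves only one customer.

For Nash equilibria, a path already rules out every factor below $2$.

\begin{lemma}\label{lem:path}
For every $1\le\alpha<2$ there are a generic path and a number of players for which no $\alpha$-Nash equilibrium exists.
\end{lemma}
\begin{proof}
Place vertex $j$, of unit weight, at coordinate $2^j$, for $1\le j\le n$. Every customer goes to the last occupied vertex at or before her, if there is one, and otherwise to the first occupied vertex. Choose $k\ge5$ with $(\alpha-1)^{k-4}\le 1/4$, and consider an $\alpha$-Nash equilibrium with smallest payoff $p$. Let $u_1<\dots<u_\ell$ be the occupied vertices. Put $u_{\ell+1}=n+1$, $s_0=u_1-1$, and $s_j=u_{j+1}-u_j$ for $j\ge1$.

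The poorest player can obtain at least $s_0$ on vertex $1$. If $s_j\ge2$, he can obtain at least $s_j-1$ on vertex $u_j+1$. Hence $s_j\le\alpha p+1$ for all $j$, and $n\le(k+1)(2p+1)$. We take $n$ so large that this forces $p>2/(2-\alpha)$. Then $s_j<2p$ for all $j$. So $u_1$ carries at most three players and every other occupied vertex carries one, which gives $\ell\ge k-2$.

For $j\ge2$, the player on $u_j$ earns $s_j$ and would earn $s_{j-1}+s_j-1$ on $u_{j-1}+1$. Therefore $s_{j-1}\le(\alpha-1)s_j+1$. Iterating,
\[
p\le s_2\le(\alpha-1)^{\ell-2}s_\ell+\frac1{2-\alpha}\le\frac p2+\frac1{2-\alpha},
\]
which contradicts the lower bound on $p$.
\end{proof}

\section{A two-pass algorithm on trees}

In this section $G$ is a tree, not necessarily generic, with arbitrary costs. We fix a root. Let $T_u$ be the subtree of $u$, let $h(u)$ be the distance from $u$ to the root, and let $x\wedge y$ be the lowest common ancestor of $x$ and $y$. We order the vertices by non-decreasing $h$. The words \emph{earlier} and \emph{later} refer to this order.

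A ball $B$ is given by a center $v$ and a radius $r$, and contains the vertices at distance at most $r$ from $v$. Its \emph{boundary} consists of the vertices at distance exactly $r$. Its \emph{level} is $\lambda(B)=h(v)-r$. We write $B(v,u)$ for the ball with center $v$ and radius $d(v,u)$.

\begin{lemma}\label{lem:nest}
Let $s\in B\cap B'$, and let $x\in B'$ satisfy $h(x)\le h(s)$.
\begin{enumerate}[(a)]
\item If $\lambda(B')\ge\lambda(B)$, then $x\in B$.
\item If $\lambda(B')>\lambda(B)$ and $x$ is on the boundary of $B$, then so is $s$, and $h(s)=h(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v,v'$ be the centers. Since $d(v,x)=h(v)+h(x)-2h(v\wedge x)$, we have $x\in B$ if and only if $2h(v\wedge x)\ge\lambda(B)+h(x)$, with equality exactly on the boundary. In a rooted tree,
\[
2h(v\wedge x)\ge\min\{2h(v\wedge s),\ 2h(s\wedge v'),\ 2h(v'\wedge x)\}.
\]
The first term is at least $\lambda(B)+h(s)$, and the other two are at least $\lambda(B')+h(x)$. This gives (a). In (b) the left side equals $\lambda(B)+h(x)$, which is smaller than the last two terms. So $\lambda(B)+h(x)\ge2h(v\wedge s)\ge\lambda(B)+h(s)$, and equality holds throughout.
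\end{proof}

Exchanging the two balls in (a) gives a third form of the lemma.
\begin{equation}\label{eq:strict}
\text{If } s\in B\cap B',\ u\in B\setminus B' \text{ and } h(u)\le h(s), \text{ then } \lambda(B')>\lambda(B).
\end{equation}

The first pass declares some vertices \emph{active}. It gives each active vertex $s$ a multiplicity $c_s\ge1$ and a ball $B_s$ containing $s$. The vertices of $B_s$ that are earlier than $s$ are the \emph{blockers} of $s$. The second pass is the following \emph{scan}: go through the vertices in order, and put $c_s$ facilities on every active vertex $s$ that has no occupied blocker. We call the resulting profile $f$.

The first pass runs from the last vertex to the first. Suppose that all vertices later than $u$ have been treated. We estimate separately what $u$ can earn inside and outside its subtree.

\emph{Inside.} Scan only $T_u\setminus\{u\}$, regarding $u$ as occupied and all vertices outside $T_u$ as empty. Let $g^u$ be the profile obtained on $T_u\setminus\{u\}$. For $v\in T_u$, let $n_v$ be the number of facilities of $g^u$ at distance exactly $d(v,u)$ from $v$. Set $n_v=\infty$ instead if $g^u$ has a facility strictly closer to $v$. Define
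\[
D_u(c)=\sum_{v\in T_u}\frac{w(v)}{c+n_v}\qquad(c=1,2,\dots).
\]

\emph{Outside.} A customer $v\notin T_u$ is \emph{loyal} to $u$ if $u$ is a blocker of every active vertex of $B(v,u)$ that is later than $u$. List the loyal customers as $v_1,v_2,\dots$, by non-increasing level of $B(v_i,u)$.

There are three cases.
\begin{enumerate}
\item If $D_u(1)\ge\kappa(u)$, then $u$ is active, $B_u=B(u,u)=\{u\}$, and $c_u$ is the largest $c$ with $D_u(c)\ge\kappa(u)$.
\item Otherwise, if some $j$ satisfies $D_u(1)+w(v_1)+\dots+w(v_j)\ge\kappa(u)$, take the least such $j$. Then $u$ is active, $B_u=B(v_j,u)$, and $c_u=1$.
\item Otherwise $u$ is not active.
\end{enumerate}
Both passes run in polynomial time, the numbers $c_u$ being found by binary search.

\begin{lemma}\label{lem:scan}
The algorithm has the following properties.
\begin{enumerate}[(a)]
\item If $s$ is active, then $f$ occupies $s$ or a blocker of $s$.
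\item If $s\ne s'$ are active and $s'\in B_s$, then one of them is a blocker of the other.
\item If $f$ occupies $u$, then $f$ coincides with $g^u$ on $T_u\setminus\{u\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (a) is the rule of the scan. In (b), if $s'$ is earlier than $s$, it is a blocker of $s$ by definition. If it is later, then $s$ was treated in case 2, so the center of $B_s$ is loyal to $s$, and $s$ is a blocker of $s'$.

For (c), let $s\in T_u\setminus\{u\}$ be active. If $u\in B_s$, then $s$ stays empty in both scans. Otherwise $B_s\subseteq T_u\setminus\{u\}$, because a ball of a tree is connected. So the two scans take the same decisions, by induction along the order.
\end{proof}

The next lemma compares the estimate $D_u$ with what a newcomer really gets when $u$ stays empty. This is where ties have to be controlled.

\begin{lemma}\label{lem:ties}
If $f$ does not occupy $u$, then a new facility on $u$ receives at most $D_u(1)$ from the customers of $T_u$.
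\end{lemma}
\begin{proof}
Let $v\in T_u$ be a customer who gives a positive share to the new facility, and let $B=B(v,u)$. All facilities of $f$ in $B$ are on its boundary. It suffices to show that $n_v$ is finite and that $f$ has at least $n_v$ facilities in $B$.

Let $s\in B$ be occupied in $g^u$. Then $u\notin B_s$, so $\lambda(B_s)>\lambda(B)$ by~\eqref{eq:strict}. By Lemma~\ref{lem:scan}(a) we can choose a vertex $x_s$ that is occupied in $f$ and is either $s$ or a blocker of $s$. By Lemma~\ref{lem:nest}(a) it lies in $B$, hence on the boundary. By Lemma~\ref{lem:nest}(b), $s$ is on the boundary as well, and $h(s)=h(x_s)$. In particular $n_v$ is finite.

The map $s\mapsto x_s$ is injective. Suppose that $x_s=x_{s'}$ with $s\neq s'$, and say $\lambda(B_{s'})\ge\lambda(B_s)$. Both balls contain $x_s$, and $h(s')=h(x_s)$, so $s'\in B_s$ by Lemma~\ref{lem:nest}(a). By Lemma~\ref{lem:scan}(b), $s$ and $s'$ cannot both be occupied in $g^u$, a contradiction.

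Finally $x_s$ carries at least $c_s$ facilities in $f$. Indeed, if $c_s\ge2$, then $s$ has no blocker and $x_s=s$. Summing over $s$ gives the claim.
\end{proof}

Say that a customer is \emph{captured} by $u$ if she is strictly closer to $u$ than to every facility of $f$.

\begin{lemma}\label{lem:main}
For every vertex $u$, the profile $f$ satisfies the following.
\begin{enumerate}[(i)]
\item Every facility on $u$ has payoff at least $\kappa(u)$.
\item Every facility on $u$ receives less than $2\kappa(u)$ from $T_u$.
\item A new facility on $u$ would receive less than $\kappa(u)$ in total from the customers who are in $T_u$ or are captured by $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $u$ is occupied. The customers of $T_u$ are strictly closer to $u$ than to any vertex outside $T_u$. By Lemma~\ref{lem:scan}(c), each facility on $u$ therefore receives $D_u(c_u)$ from $T_u$, and a new one would receive $D_u(c_u+1)$. In cases 1 and 2 we have $D_u(c_u+1)<\kappa(u)$. No customer is captured by an occupied vertex, so (iii) holds. Claim (ii) follows from $D_u(c_u)\le2D_u(c_u+1)$.

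Claim (i) is immediate in case 1. In case 2 we show that, for $i\le j$, the only occupied vertex of $B(v_i,u)$ is $u$. The level of this ball is at least $\lambda(B_u)$. So by Lemma~\ref{lem:nest}(a), its vertices earlier than $u$ are blockers of $u$, and are empty. Its later active vertices are blocked by $u$, because $v_i$ is loyal. Hence the facility on $u$ receives at least $D_u(1)+w(v_1)+\dots+w(v_j)\ge\kappa(u)$.

Suppose now that $u$ is empty, so that it was treated in case 2 or 3. Only (iii) has to be shown. Let $v\notin T_u$ be captured by $u$, which means that $B(v,u)$ contains no facility.

We claim that $v$ is loyal to $u$. Otherwise $B(v,u)$ contains a later active vertex $s$ with $u\notin B_s$. By~\eqref{eq:strict} and Lemma~\ref{lem:nest}(a), the ball $B(v,u)$ then contains $s$ and all its blockers. This contradicts Lemma~\ref{lem:scan}(a). So $v=v_i$ for some $i$.

In case 2 we have moreover $i<j$. Indeed $u$ has an occupied blocker, and for $i\ge j$ this blocker would lie in $B(v_i,u)$ by Lemma~\ref{lem:nest}(a). In both cases, $D_u(1)$ plus the weight of the captured customers outside $T_u$ is less than $\kappa(u)$. Together with Lemma~\ref{lem:ties} this proves (iii).
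\end{proof}

\section{Equilibria on trees}

\begin{theorem}\label{thm:entry}
On a generic tree with arbitrary opening costs, an exact free-entry equilibrium exists and can be computed in polynomial time. Moreover $e_u<\kappa(u)$ for every vertex $u$.
\end{theorem}
\begin{proof}
Let $S$ be the set of vertices occupied by $f$, and let $\ell_u$ be the weight of the customers served at $u\in S$. By Lemma~\ref{lem:main}(i), $\ell_u\ge\kappa(u)$. Since the instance is generic, a newcomer on an allowed vertex $u\notin S$ earns only from captured customers. So he earns less than $\kappa(u)$, by Lemma~\ref{lem:main}(iii). These two facts depend only on $S$. It remains to put $\lfloor\ell_u/\kappa(u)\rfloor$ facilities on each $u\in S$.
\end{proof}

In the language of~\cite{FGH}, strict preferences given by distances in a tree admit a $(t,t)$-stable menu for every $t$.

\begin{theorem}\label{thm:two}
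On a generic tree, for every number $k$ of players, a $2$-Nash equilibrium exists and can be computed in polynomial time. The factor $2$ is optimal.
\end{theorem}
\begin{proof}
Optimality is Lemma~\ref{lem:path}. For existence, give every vertex the cost $t=W/k$, and let $S$ and $\ell_u$ be as in the previous proof. The set $S$ is not empty, since a newcomer would then earn $W\ge t$. Also $|S|\le k$, since $\ell_u\ge t$.

Put one player on each vertex of $S$. Add the other players one at a time, each on a vertex of $S$ maximizing $\ell_u/(m_u+1)$, where $m_u$ is the current number of players on $u$. Let $\theta$ be the value of this maximum at the end. The maximum never increases, so a player who shares his vertex earns at least $\theta$. A player who is alone earns at least $t$.

We have $t/2\le\theta\le t$. The lower bound follows from $W=\sum_u\ell_u\le\theta(k+|S|)\le2k\theta$. If $\theta>t$, then all players would earn at least $t$ and one would earn more, which is impossible. Hence all entry gains are at most $t$.

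If a player who shares his vertex moves, the set $S$ remains occupied. He obtains at most $\theta$ on another vertex of $S$, and less than $t\le2\theta$ outside $S$. If a player $i$ who is alone moves, he obtains at most $t+p_i\le2p_i$, by Lemma~\ref{lem:basic}.
\end{proof}

We now allow ties, which covers the unweighted trees of~\cite{DT}.

\begin{theorem}\label{thm:six}
On every tree, for every number $k$ of players, a $6$-Nash equilibrium exists and can be computed in polynomial time.
\end{theorem}
\begin{proof}
Run the algorithm with all costs equal to $t=W/k$. The profile $f$ is not empty, by Lemma~\ref{lem:main}(iii) applied to the root.

Consider a facility on a vertex $u$, either existing or new, and a customer outside $T_u$ who gives it a positive share. No facility is closer to her than $u$, and the parent of $u$ is strictly closer. So she is captured by the parent of $u$. By Lemma~\ref{lem:main}(iii) for the parent, such customers have total weight less than $t$. Combining this with the bounds of Lemma~\ref{lem:main} for $u$, we get
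\[
t\le p_i<3t\quad\text{for every facility } i,\qquad\qquad e_u(f)<2t\quad\text{for every vertex } u.
\]
The payoffs sum to $kt$, so $k/3<|f|\le k$.

Let $q=\lfloor k/|f|\rfloor\in\{1,2\}$. Replace every facility of $f$ by $q$ or $q+1$ copies, so that there are $k$ in total, and give one to each player. The number of nearest facilities of any customer grows by a factor of at most $q+1$. So every player earns at least $t/(q+1)\ge t/3$.

Suppose that the facility of player $i$ has another copy. Then the other players form a profile containing $f$. By Lemma~\ref{lem:basic}, he obtains less than $2t\le6p_i$ by moving. Otherwise $q=1$ and $p_i\ge t/2$. By the same lemma he then obtains less than $2t+p_i\le5p_i$.
\end{proof}

\section{General graphs}

We first show that Theorem~\ref{thm:entry} has no approximate version on general graphs. We use the following theorem of~\cite{AHLNVW}. For every $r$ there is a finite digraph, without loops and without directed cycles of length at most $r$, in which every set of at most $r$ vertices has a common in-neighbor.

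\begin{theorem}\label{thm:lower}
For all rationals $\rho>\alpha\ge1$ there is a generic instance in which every allowed vertex has cost $1$ or $\rho$, and which has no $\alpha$-free-entry equilibrium.
\end{theorem}
\begin{proof}
Let $\varepsilon=\min\{1,\rho-\alpha\}/2$. Choose an integer $r$ with $\varepsilon\ln r\ge\alpha\rho$, and let $H$ be a digraph as above.

The allowed vertices, called \emph{sites}, have weight zero. There is a site $o$ of cost $1$. For every vertex $x$ of $H$ there are a \emph{store} $s_x$ of cost $\rho$ and a \emph{kiosk} $z_x$ of cost $1$. The other vertices are forbidden, and we describe them by their rankings of the sites. Any rankings can be realized: join every customer to every site by an edge, with distinct lengths in $[2,3]$ that increase along her ranking. These edges are then shortest paths.

A \emph{group} ranks a set of sites \emph{at random} if its weight is divided equally among customers realizing all orders of that set. Each ranking below continues with $o$, and then arbitrarily.
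\begin{itemize}
\item One customer of weight $\alpha+1$ ranks $o$ first.
\item For every $x$, a customer $a_x$ of weight $\alpha$ ranks $s_x$ and then $z_x$.
\item For every $x$, a group $b_x$ of weight $\varepsilon$ ranks $z_x$ first. It then ranks at random the stores $s_y$ such that $y\to x$ is an arc of $H$.
\item A group of weight $\varepsilon r$, the \emph{pool}, ranks all stores at random.
\end{itemize}

Consider an $\alpha$-free-entry equilibrium. The site $o$ is occupied, since otherwise its entry gain exceeds $\alpha$. So nobody goes to a site ranked after $o$. Let $X$ be the set of $x$ such that $s_x$ is occupied, and let $m=|X|$.

The kiosk $z_x$ is empty if and only if $x\in X$. Indeed, for $x\in X$ it could earn only $\varepsilon<1$. For $x\notin X$, an empty kiosk would have entry gain $\alpha+\varepsilon>\alpha$.

So the stores earn only from the pool, and from $a_x$ and $b_x$ with $x\in X$. They cover their costs, hence $m\rho\le\varepsilon r+m(\alpha+\varepsilon)$. As $\rho-\alpha\ge2\varepsilon$, this gives $m\le r$.

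Therefore $X$ induces an acyclic subgraph of $H$, and has a common in-neighbor $y\notin X$. Order $X$ so that its $j$-th element $x$ has at most $j-1$ in-neighbors in $X$. The kiosk of $x$ is empty, so a newcomer on $s_y$ receives at least a fraction $1/j$ of $b_x$. He also receives a fraction $1/(m+1)$ of the pool. His payoff is at least
\[
\varepsilon\Bigl(\frac r{m+1}+\sum_{j=1}^m\frac1j\Bigr)
\ge\varepsilon\Bigl(\frac r{m+1}+\ln(m+1)\Bigr)
\ge\varepsilon(1+\ln r)>\alpha\rho,
\]
a contradiction.
\end{proof}

The obstacle in this example is that each facility must pay for itself. It disappears when a player can support a weak facility with a strong one. Suppose that every player owns two facilities, earns the sum of their payoffs, and may move both at once.

We use the following theorem of~\cite{JMW}, which holds with $\gamma=16$. For every finite set of voters with strict rankings and every $k$, there is a set of at most $k$ candidates such that no candidate is preferred to all of them by more than a fraction $\gamma/k$ of the voters. The constant has since been lowered to $\gamma<5$, see~\cite{SNL,CRW}.

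\begin{theorem}\label{thm:pairs}
On every graph and for every $k$, the game with two facilities per player has a $(2+16\gamma)$-Nash equilibrium.
\end{theorem}
\begin{proof}
Take $k+1$ copies of every vertex as candidates. Replace every customer by a group of voters of the same total weight, who rank the candidates by distance and break ties at random. The cited theorem gives a set of $k$ candidates, after padding, which we read as a profile $A$. Every vertex $u$ has an unused copy, and the weight of the voters preferring this copy to $A$ is $e_u(A)$. So all entry gains are at most $\gamma W/k$. By Lemma~\ref{lem:basic} this remains true after adding facilities.

Give every player one facility of $A$. Place the second facilities on vertices occupied by $A$ so as to maximize
\[
\sum_v w(v)\Bigl(1+\frac12+\dots+\frac1{m_v}\Bigr),
\]
where $m_v$ is the number of nearest facilities of $v$. The payoff of a second facility equals its marginal contribution to this sum. So it cannot gain by joining any of the other $2k-1$ facilities. If it is removed, a customer with $m$ nearest facilities contributes a fraction $m/(m+1)\ge1/2$ of her weight to the sum of these $2k-1$ possible gains. Hence every player $i$ has payoff $P_i\ge W/(4k)$.

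Now let player $i$ move. Consider a customer with $m$ nearest facilities, $j$ of which were his. If $2j\ge m$, his share of this customer at most doubles. Otherwise more than $m/2$ of these facilities stay in place. Each of his two new facilities then gets at most twice the share that a newcomer on the same vertex would have had before the move. His new payoff is therefore at most $2P_i+4\gamma W/k\le(2+16\gamma)P_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLNVW} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu. Large supports are required for well-supported Nash equilibria. In \emph{APPROX/RANDOM}, 2015.

\bibitem{BP} U. Bhaskar and S. Pyne. Nearly tight bounds on approximate equilibria in spatial competition on the line. arXiv:2405.04696, 2024.

\bibitem{CRW} M. Charikar, P. Ramakrishnan and K. Wang. An exposition of five candidates suffice for a majority. arXiv:2606.14666, 2026.

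\bibitem{Demange} G. Demange. Intermediate preferences and stable coalition structures. \emph{Journal of Mathematical Economics} 23, 1994.

\bibitem{DT} C. D\"urr and Nguyen Kim Thang. Nash equilibria in Voronoi games on graphs. In \emph{ESA}, 2007.

\bibitem{EL91} H. A. Eiselt and G. Laporte. Locational equilibrium of two facilities on a tree. \emph{RAIRO Operations Research} 25, 1991.

\bibitem{EL93} H. A. Eiselt and G. Laporte. The existence of equilibria in the 3-facility Hotelling model in a tree. \emph{Transportation Science} 27, 1993.

\bibitem{Fish} S. Fish. Stable menus of public goods: AI-enabled progress. arXiv:2606.16989, 2026.

\bibitem{FGH} S. Fish, Y. A. Gonczarowski and S. Hart. Stable menus of public goods: a matching problem. In \emph{EC}, 2025. arXiv:2402.11370.

\bibitem{Fournier} G. Fournier. General distribution of consumers in pure Hotelling games. arXiv:1602.04851, 2016.

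\bibitem{FS} G. Fournier and M. Scarsini. Location games on networks: existence and efficiency of equilibria. \emph{Mathematics of Operations Research} 44, 2019.

\bibitem{GW} J. Greenberg and S. Weber. Multiparty equilibria under proportional representation. \emph{American Political Science Review} 79, 1985.

\bibitem{HKS} A. J. Hoffman, A. W. J. Kolen and M. Sakarovitch. Totally-balanced and greedy matrices. \emph{SIAM Journal on Algebraic and Discrete Methods} 6, 1985.

\bibitem{JMW} Z. Jiang, K. Munagala and K. Wang. Approximately stable committee selection. In \emph{STOC}, 2020.

\bibitem{MMPS} M. Mavronicolas, B. Monien, V. G. Papadopoulou and F. Schoppmann. Voronoi games on cycle graphs. In \emph{MFCS}, 2008.

\bibitem{SNL} H. Song, T. Nguyen and Y.-S. Lin. A few good choices. In \emph{SODA}, 2026.

\bibitem{Tamir} A. Tamir. A class of balanced matrices arising from location problems. \emph{SIAM Journal on Algebraic and Discrete Methods} 4, 1983.

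\end{thebibliography}

\end{document}
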